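\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

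\title{Counting Kummer surfaces and quartic symmetroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the degree of a family of quartic symmetroids in terms of the equivariant class of the corresponding family of webs of quadrics. We deduce that the variety of quartic symmetroids has degree $808448$, and that exactly $305721$ Kummer surfaces pass through $18$ general points of $\P^3$. We also count the symmetroids with each intermediate number of nodes, and in particular all quartic surfaces with $14$ or $15$ nodes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two families of singular quartic surfaces have been studied continuously since the 1860s. Kummer's surfaces have sixteen nodes, the largest number possible. Cayley's symmetroids \cite{Cay} are defined by the determinant of a symmetric $4\times4$ matrix of linear forms, and in general they have ten. This paper determines the degrees of both families, and of the families that lie between them.

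Quartic surfaces form a $\P^{34}$, in which each node costs one condition. The following questions therefore have finite answers.
\begin{enumerate}[(A)]
\item How many symmetroids pass through $24$ general points of $\P^3$?
\item How many $15$-nodal quartics pass through $19$ general points?
\item How many Kummer surfaces pass through $18$ general points?
\end{enumerate}
We show that there are $808448$, $3392288$, and $305721$ of them.

A surface is \emph{$\delta$-nodal} if it has $\delta$ ordinary double points and no other singularities. Let $\cS_\delta\subset\P^{34}$ be the closure of the set of $\delta$-nodal quartic symmetroids.

\begin{theorem}\label{thm:main}
For $10\le\delta\le16$, the variety $\cS_\delta$ is irreducible of dimension $34-\delta$, and its degree is as follows.
\begin{center}\small
\begin{tabular}{cccccccc}
\toprule
$\delta$&$10$&$11$&$12$&$13$&$14$&$15$&$16$\\
\midrule
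$\deg\cS_\delta$&$808448$&$6467584$&$21754880$&$38840320$&$19278400$&$3392288$&$305721$\\
\bottomrule
\end{tabular}
\end{center}
The variety $\cS_{10}$ consists of all quartic symmetroids. For $\delta=14,15,16$, the variety $\cS_\delta$ is the closure of the set of all $\delta$-nodal quartics.
\end{theorem}

\subsection{Degrees of varieties of nodal surfaces}
For plane curves, the degrees of all Severi varieties are known. For surfaces in $\P^3$, the known formulas concern a small number of nodes. Vainsencher counted hypersurfaces with up to six nodes \cite{Vai}, and Kazarian's theory of multisingularities gives universal formulas in small codimension \cite{Kaz}. Markwig, Markwig, Shaw, and Shustin treat a fixed number of nodes as the degree grows \cite{MMSS}. These results suffice for cubic surfaces, where the maximally nodal family has degree $305$. They do not reach the range of Theorem~\ref{thm:main}. One obstacle is that quartics singular along a line already occur in codimension $9$, and give excess contributions.

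The components of the varieties of nodal quartics were classified by Catanese \cite{Cat22}, completing classical work of Rohn. The degrees of the \emph{divisors} of determinantal quartics come from Noether--Lefschetz theory \cite{MP,LLV}. The variety $\cS_{10}$ has codimension $10$. It appears in the work of Blekherman, Hauenstein, Ottem, Ranestad, and Sturmfels on Hilbert's cones of non-negative forms \cite{BHORS}. They attach four varieties to ternary sextics and quaternary quartics, and find the degrees $83200$, $38475$, and $26312976$ of three of them. The fourth is $\cS_{10}$. As far as we know, none of the seven degrees in Theorem~\ref{thm:main} has been computed before.

\subsection{A formula for families of symmetroids}
Let $U$ be a $4$-dimensional vector space and set $W=(\Sym^2U)^{\oplus4}$. We call an element of $W$ a \emph{web}, and write it as a symmetric matrix $M=\sum z_jM_j$ of linear forms on $\P^3$. The group $G=\GL(U)/\{\pm1\}$ acts on $W$, and the determinant gives an invariant rational map $\phi\colon W\dashrightarrow\P^{34}$.

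An invariant subvariety $Y\subset W$ has an equivariant class $[Y]$, which is a polynomial in the Chern classes $e_i=c_i(U)$. The degree of $\phi(Y)$, counted with multiplicity, depends linearly on $[Y]$. We determine this linear function.

\begin{theorem}\label{thm:formula}
Let $Y\subset W$ be an irreducible $G$-invariant closed subvariety of codimension $k\le7$ whose general member has a non-zero square-free determinant. Let $m$ be the number of orbits in $Y$ over a general point of $\phi(Y)$, and let $s$ be the order of the stabilizer in $G$ of a general point of $Y$. Then $\phi(Y)$ has dimension $24-k$, and
\[
\frac ms\,\deg\phi(Y)=2^{6-k}\,\ev{[Y]}.
\]
Here $\ev{\,\cdot\,}$ is linear, satisfies $\ev{e_1f}=\ev f$, and takes the following values.
\begin{center}\small
\begin{tabular}{cccccccccccc}
\toprule
$f$&$1$&$e_2$&$e_3$&$e_2^2$&$e_4$&$e_2e_3$&$e_2^3$&$e_3^2$&$e_2e_4$&$e_2^2e_3$&$e_3e_4$\\
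\midrule
$\ev f$&$12632$&$7752$&$2532$&$5042$&$\frac{759}2$&$\frac{3475}2$&$\frac{7097}2$&$618$&$281$&$1306$&$103$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

Theorem~\ref{thm:main} is the case where $Y$ consists of webs with $\delta-10$ base points.

The eleven entries of the table are intersection numbers on a $24$-dimensional quotient of $W$. We treat them as unknowns and do not evaluate any of them directly. They are integrals of rational forms over one fixed cycle, so Stokes' theorem gives eight linear relations among them. Three families of degenerate symmetroids, whose degrees are easy to find, give three more. The resulting system has a unique solution.

Test families are used to fix undetermined equivariant coefficients by Rim\'anyi \cite{Rim} for Thom polynomials, and by Deopurkar, Patel, and Tseng \cite{DPT} for orbit closures of cubic surfaces. In those works the unknown is a class, while here it is a functional on classes. The integral representation uses Martin's abelianization argument \cite{Mar}. The relations from Stokes' theorem are analogues of the loop equations for matrix integrals and of the Virasoro constraints on moduli of sheaves \cite{BLM}.

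\subsection{Further remarks}
By \cite[Theorem~3]{BHORS}, the variety $\cS_{10}$ has an interpretation in convex geometry, which gives the following.

\begin{corollary}
Consider the extreme rays of the cone of non-negative real quartic forms in four variables that are not sums of squares. Their Zariski closure in $\P^{34}$ has degree $808448$.
\end{corollary}

The projective dual of a Kummer surface is a Kummer surface \cite[\S10.3]{Dol}. So Question~(C) and its dual have the same answer.

\begin{corollary}
Exactly $305721$ Kummer surfaces are tangent to $18$ general planes.
\end{corollary}

\subsection{Future directions}
For $10\le\delta\le13$, the variety of $\delta$-nodal quartics has components other than $\cS_\delta$ \cite{Cat22}, and we do not compute their degrees. It would also be interesting to count symmetroids of higher degree. The relations of Section~\ref{sec:relations} have evident analogues for larger matrices, but Proposition~\ref{prop:stability} uses the size of the matrix.

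\subsection{Organization}
Section~\ref{sec:prelim} treats the stability of webs and defines the functional $\ev{\,\cdot\,}$. Section~\ref{sec:relations} derives eight relations, and Section~\ref{sec:tests} evaluates three test families. In Section~\ref{sec:degrees} we solve the system, find the classes of the loci of webs with base points, and prove the two theorems. At several places we need to know how many webs have a given determinant. We postpone this question to Section~\ref{sec:reps}, which uses only \S\ref{sec:stability} and the definition of these loci.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}\label{sec:notation}
We work over $\C$. Chow groups have rational coefficients, and projective spaces parametrize lines. Our reference for equivariant Chow groups is \cite{EG}. We have $A^*_G(W)=\Q[e_1,e_2,e_3,e_4]$. Let $x_1,\dots,x_4$ be the Chern roots of $U$, let $p_j$ be their power sums (with $p_0=4$), and let $h_j$ be their complete symmetric polynomials.

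In explicit formulas we abbreviate by setting
\[
e_1=1,\qquad e_2=a,\qquad e_3=b,\qquad e_4=c.
\]
No information is lost, since every class we consider is homogeneous of known degree. For instance, $h_j=h_{j-1}-ah_{j-2}+bh_{j-3}-ch_{j-4}$ for $j>0$.

A web $M$ is a linear system of quadrics in $P=\P(U^\vee)$, and its \emph{base points} are the common zeros of $M_1,\dots,M_4$ in $P$. Let $\zeta=c_1(\O_P(1))$. The projection $\pi\colon W\times P\to W$ satisfies
\begin{equation}\label{eq:push}
\pi_*(\zeta^{3+j})=h_j.
\end{equation}
Let $U'$ be the kernel of $U\otimes\O_P\to\O_P(1)$. The Chern classes $u_i=c_i(U'(1))$ and $v_i=c_i(U(1))$ are
\begin{equation}\label{eq:uv}
\begin{gathered}
u_1=1+2\zeta,\qquad u_2=a+\zeta+2\zeta^2,\qquad u_3=b+\zeta^2,\\
v_1=1+4\zeta,\quad v_2=a+3\zeta+6\zeta^2,\quad v_3=b+2a\zeta+3\zeta^2+4\zeta^3,\quad v_4=2\zeta(b+\zeta^2).
\end{gathered}
\end{equation}

The degree of an irreducible $n$-dimensional family of generically integral surfaces is the number of its members through $n$ general points. Indeed, each general point cuts the dimension by one, and the final intersection is reduced by generic smoothness applied to the incidence variety.

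\subsection{Stability of webs}\label{sec:stability}
Stability always refers to the action of $\SL(U)$ on $\P W$; see \cite{MFK}.

\begin{proposition}\label{prop:stability}
Let $M$ be a non-zero web.
\begin{enumerate}
\item $M$ is semistable if and only if $\det M\ne0$.
\item If $\det M$ is non-zero and square-free, then $M$ is stable.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficients of $\det M$ are invariants, so $\det M\ne0$ implies semistability. For the converse, observe that $M$ is unstable if, in some basis, its entries $m_{ij}$ satisfy one of the following conditions:
\begin{enumerate}[(i)]
\item $m_{1j}=0$ for all $j$, that is, the quadrics have a common singular point;
\item $m_{ij}=0$ for $i,j\le3$, that is, the quadrics contain a common plane;
\item $m_{ij}=0$ for $i\le2$ and $j\le3$.
\end{enumerate}
The destabilizing weights are $(-3,1,1,1)$, $(-1,-1,-1,3)$, and $(-2,-2,1,3)$.

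Suppose that $M$ has generic rank at most $2$. A general quadric of the web is supported on planes and is singular along a line or a plane. By Bertini's theorem, its singular locus lies in the base locus. If the base locus contains a surface, then (ii) holds. Otherwise it contains only finitely many lines, so the singular line is constant and (i) holds.

Suppose that $M$ has generic rank $3$. Its adjugate is symmetric of rank one, so it equals $g\,ww^T$ for a form $g$ and a vector $w$ of forms without a common factor. The adjugate has cubic entries, so $\deg w\le1$. If $w$ is constant, then (i) holds. Otherwise the values of $w$ fill a linear subspace $L\subset U^\vee$ of dimension at least $2$. Differentiating $Mw=0$ and multiplying by $w^T$ gives $w^TM_jw=0$, so all the quadrics vanish on $L$. If $\dim L\ge3$, then (ii) holds. If $\dim L=2$, then
\[
M=\begin{pmatrix}0&N\\N^T&*\end{pmatrix},\qquad \det M=(\det N)^2,
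\]
with $N$ of size $2\times2$. A singular $2\times2$ matrix of linear forms has a zero row or a zero column after a constant change of bases. These two cases give (i) and (iii). This proves (1).

For (2), let $M$ be semistable but not stable. By the Hilbert--Mumford criterion, $M$ has a limit $M^0\in W$ under a non-trivial one-parameter subgroup of $\SL(U)$, and $\det M^0=\det M\ne0$. The matrix $M^0$ pairs the space of weight $r$ only with the space of weight $-r$. Let $N$ be the block that pairs the positive weights with the negative weights. It is a non-empty square matrix, and $(\det N)^2$ divides $\det M$.
\end{proof}

Let $X=\P W/\!\!/\SL(U)$, a projective variety of dimension $24$. By Proposition~\ref{prop:stability}, the map $\phi$ is regular on $W^{ss}$ and descends to a morphism $X\to\P^{34}$. This morphism is \emph{finite}, because the pull-back of $\O(1)$ is ample. For $Y\subset W$, we write $\phi(Y)$ for $\phi(Y\cap W^{ss})$. The equivariant class of $\phi^*\O(1)$ is $2e_1$.

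Let $\cN\subset\P^{34}$ be the locus of non-reduced quartics. It has dimension $12$. Over its complement, the points of $X$ are the $G$-orbits of webs, and these have finite stabilizers.

\subsection{The counting functional}
Fix $0\le k\le11$, and let $\Lambda\subset\P^{34}$ be a general linear subspace of codimension $24-k$. It misses $\cN$. Hence $V_k=\phi^{-1}(\Lambda)\subset W^{ss}$ consists of stable webs. By Bertini's theorem it is smooth, and it is connected if $k>0$. The quotient $\cB_k=[V_k/G]$ is a smooth proper Deligne--Mumford stack of dimension $k$.

\begin{definition}
For $f\in A^k_G(W)$ with $k\le11$, set $\ev f=2^{6-k}\int_{\cB_k}f$.
\end{definition}

Since $\cB_k\subset\cB_{k+1}$ is a divisor of class $2e_1$, we have $\ev{e_1f}=\ev f$ for $\deg f\le10$. So the functional is compatible with the convention $e_1=1$.

\begin{proposition}\label{prop:count}
Let $Y\subset W$ be an irreducible invariant closed subvariety of codimension $k\le11$.
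\begin{enumerate}
\item If $\phi(Y)\subset\cN$, then $\ev{[Y]}=0$.
\item Otherwise $\dim\phi(Y)=24-k$ and $\frac ms\deg\phi(Y)=2^{6-k}\ev{[Y]}$, with $m$ and $s$ as in Theorem~\ref{thm:formula}.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case $Y$ is disjoint from $V_k$. In the second, the image of $Y$ in $X$ has dimension $24-k$, and so does $\phi(Y)$ by finiteness. The space $\Lambda$ meets $\phi(Y)$ transversely in $\deg\phi(Y)$ general points. By generic smoothness, $Y$ meets $V_k$ transversely in $m\deg\phi(Y)$ orbits. Each orbit is a point of $\cB_k$ of degree $1/s$.
\end{proof}

\section{Relations}\label{sec:relations}

\subsection{An integral representation}
Set $\Delta=\prod_{i<j}(x_i-x_j)$, and consider the rational form
\[
\omega=\frac{\Delta^2\,dx_1\wedge\dots\wedge dx_4}{\prod_{i\le j}(x_i+x_j)^4}
\]
on $\C^4$. Its denominator is the product of the $40$ weights of $W$.

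\begin{proposition}\label{prop:integral}
There are a constant $\kappa$ and a compact $4$-cycle $\gamma$ in the complement of the hyperplanes $x_i+x_j=0$, $i\le j$, such that
\[
\ev f=\kappa\int_\gamma f\,e_1^{24-k}\,\omega
\]
for every symmetric polynomial $f$ that is homogeneous of degree $k\le11$.
\end{proposition}

\begin{proof}
Both sides are unchanged when $f$ is multiplied by $e_1$, so we may take $k=11$. We follow the argument of \cite{Mar}. Let $K\subset\GL(U)$ be the unitary group and $T\subset K$ the diagonal torus. Up to a positive factor, the moment map of $W$ is the proper map
\[
\mu(M)=\sum_jM_jM_j^*
\]
to the Hermitian matrices. Let $\sigma\colon W\to\C^{13}$ be given by the equations of $\Lambda$ applied to $\det M$. For a real diagonal matrix $\xi$, set $L_\xi=(\mu,\sigma)^{-1}(\xi,0)$.

By the Kempf--Ness theorem, $\mu^{-1}(I)$ consists of semistable webs and meets each stable $\GL(U)$-orbit in one $K$-orbit. Thus $L_I\subset V_{11}$, and $L_I/K$ is the orbifold $\cB_{11}$, up to the trivially acting group $\{\pm1\}$. The map $\sigma$ is a submersion along $V_{11}$. The restriction of $\mu$ to the K\"ahler manifold $V_{11}$ is a submersion because the stabilizers are finite. Hence $(I,0)$ is a regular value of the proper map $(\mu,\sigma)$. For $\xi$ near $I$, it follows that $(\xi,0)$ is a regular value and that $L_\xi$ is $T$-equivariantly diffeomorphic to $L_I$.

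The map $L_I/T\to L_I/K$ is a bundle of flag manifolds, and $\Delta$ has degree $\pm24$ on its fibers. Therefore $\ev f$ is a fixed multiple of $\int_{L_\xi/T}f\Delta$. Since $L_\xi$ is connected, the choice of orientation affects only this multiple.

Choose $\xi$ near $I$ to be also a regular value of the diagonal part $\mu_T$ of $\mu$. Then $\cT=\mu_T^{-1}(\xi)/T$ is a compact toric orbifold of complex dimension $36$. Inside it, $L_\xi/T$ is the transverse zero locus of the six entries $\mu_{ij}$ with $i<j$ and the thirteen components of $\sigma$. These are smooth sections of line bundles with Chern classes $x_i-x_j$ and $2e_1$, respectively. Hence $\ev f$ is a fixed multiple of
\[
\int_{\cT}f\,\Delta^2e_1^{13}.
\]

Finally we use the Jeffrey--Kirwan formula for toric orbifolds; see \cite{BV} and \cite[\S2]{SV}. It provides a compact cycle $\gamma$ in the complement of the weight hyperplanes such that, for every polynomial $F$ of degree $36$, the number $\int_{\cT}F$ is a fixed multiple of the integral over $\gamma$ of $F\,dx$ divided by the product of the weights.
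\end{proof}

We will not need to know $\kappa$ or $\gamma$.

\subsection{Integration by parts}
For an even integer $r>0$, set
\[
D_r=\sum_ix_i^{r+1}\frac{\partial}{\partial x_i},\qquad
\theta_r=\sum_{l=0}^r\bigl(1-2(-1)^l\bigr)p_lp_{r-l}-2p_r.
\]

\begin{proposition}\label{prop:stokes}
Let $g$ be a homogeneous symmetric polynomial of degree $j$, with $r+j\le10$. Then
\[
\ev{(24-r-j)\,p_{r+1}\,g+D_rg+\theta_rg}=0.
\]
\end{proposition}

\begin{proof}
The divergence of $D_r$ is $(r+1)p_r$, and
\[
\frac{D_r(\Delta^2)}{\Delta^2}=\sum_{l=0}^rp_lp_{r-l}-(r+1)p_r.
\]
Since $r$ is even, we also have
\[
\sum_{i\le i'}\frac{x_i^{r+1}+x_{i'}^{r+1}}{x_i+x_{i'}}=\frac12\Bigl(\sum_{l=0}^r(-1)^lp_lp_{r-l}+p_r\Bigr).
\]
So the Lie derivative of $\omega$ along $D_r$ is $\theta_r\omega$. Put $n=24-r-j$. The Lie derivative of $ge_1^n\omega$ is then
\[
\bigl(n\,p_{r+1}\,g\,e_1^{n-1}+(D_rg+\theta_rg)\,e_1^n\bigr)\,\omega.
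\]
It is exact by Cartan's formula, so its integral over $\gamma$ is zero. Now apply Proposition~\ref{prop:integral}.
\end{proof}

\begin{corollary}\label{cor:relations}
The functional $\ev{\,\cdot\,}$ vanishes on the following polynomials:
\begin{align*}
R_1&=15-46a+66b,\\
R_2&=14a-42a^2-b+60ab+4c,\\
R_3&=13b-39ab+57b^2-c,\\
R_4&=13a^2-38a^3-2ab+54a^2b+8ac,\\
R_5&=12c-36ac+54bc,\\
R_6&=15-74a+76a^2+78b-100ab-60c,\\
R_7&=14a-68a^2+68a^3-b+75ab-90a^2b-3b^2+c-56ac,\\
R_8&=15-102a+199a^2-98a^3+106b-326ab+126a^2b\\
&\qquad+123b^2-88c+176ac-126bc.
\end{align*}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:stokes} with $r=2$ and $g=1,e_2,e_3,e_2^2,e_4$, then with $r=4$ and $g=1,e_2$, and then with $r=6$ and $g=1$. The ingredients are as follows. Newton's identities give
\begin{align*}
p_2&=1-2a,\qquad p_3=1-3a+3b,\qquad p_4=1-4a+2a^2+4b-4c,\\
p_5&=1-5a+5a^2+5b-5ab-5c,\\
p_6&=1-6a+9a^2-2a^3+6b-12ab+3b^2-6c+6ac,\\
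p_7&=1-7a+14a^2-7a^3+7b-21ab+7a^2b+7b^2-7c+14ac-7bc.
\end{align*}
Hence
\begin{align*}
\theta_2&=-7+20a,\qquad \theta_4=-5+26a-24a^2-22b+40c,\\
\theta_6&=-3+24a-53a^2+28a^3-20b+52ab-3b^2+38c-76ac.
\end{align*}
Differentiating first and then setting $e_1=1$, we get $D_re_2=p_{r+1}-p_{r+2}$, $D_2e_3=b-2ab-c$, and $D_2e_4=c-2ac$.
\end{proof}

\section{Test families}\label{sec:tests}

\subsection{The first test family: cones}
If the matrices $M_1,\dots,M_4$ are linearly dependent, then the symmetroid is a cone over a plane quartic. The dependent webs form an irreducible variety of codimension $7$. Let $\tau_1$ be its class.

\begin{proposition}\label{prop:test1}
We have
\[
\tau_1=4a^3+22ab+8a^2b+6b^2+14c+48ac-32bc,\qquad \ev{\tau_1}=82080.
\]
\end{proposition}

\begin{proof}
By Porteous' formula \cite[Theorem~14.4]{Ful}, we have $\tau_1=c_7(\Sym^2U)$. The Chern roots of $\Sym^2U$ are the $2x_i$ together with the roots of $\wedge^2U$. The Chern classes of $\wedge^2U$ in degrees $3,4,5,6$ are
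\[
1+4a,\qquad 2a+a^2+b-4c,\qquad a^2+b-4c,\qquad ab-b^2-c.
\]
Multiplying them by $16c$, $8b$, $4a$, $2$ and adding gives the class.

A general plane quartic has exactly $36$ symmetric linear determinantal representations up to congruence, one for each even theta characteristic \cite[\S\S4.1, 6.3]{Dol}. The linear relation among the $M_j$ is determined by the vertex of the cone. So the image of our family is the variety of all quartic cones, and $m=36$. Lemma~\ref{lem:scalars} gives $s=1$.

The condition that $z\in\P^3$ is a vertex of $F\in\P^{34}$ is the vanishing of the cubic $\partial_zF$. It defines a smooth complete intersection of $20$ divisors of type $(1,1)$, which maps birationally onto the variety of cones. That variety therefore has degree $\binom{20}3=1140$. Proposition~\ref{prop:count} gives $\ev{\tau_1}=2\cdot36\cdot1140$.
\end{proof}

\subsection{The second test family: double planes}\label{sec:test2}
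Next we ask the quadrics to have a base point at which they share a tangent plane. More precisely, let $I_2\subset W\times P$ consist of the pairs $(M,p)$ such that $p$ is a base point and the four linear forms $M_j(p,-)$ span a space of dimension at most one. It is irreducible of codimension $10$. Set $\tau_2=\pi_*[I_2]\in A^7_G(W)$.

\begin{proposition}\label{prop:test2}
We have $\ev{\tau_2}=0$, and
\[
\tfrac1{16}\tau_2=10-40a+35a^2-6a^3+35b-33ab+2a^2b+7b^2-41c+24ac-8bc.
\]
\end{proposition}

\begin{proof}
A web in $\pi(I_2)$ has $m_{11}=m_{12}=m_{13}=0$ in a suitable basis, so $m_{14}^2$ divides its determinant. Hence $\ev{\tau_2}=0$ by Proposition~\ref{prop:count}(1).

The locus where $p$ is a base point has class $(2\zeta)^4$. On it, the forms $M_j(p,-)$ give a map $\O^4\to U'(1)$, and $I_2$ is the locus where this map has rank at most one. For fixed $p$, the map depends linearly and surjectively on $M$, so the degeneracy scheme is reduced of the expected codimension. Porteous' formula gives
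\[
[I_2]=16\zeta^4\,(u_2^3-2u_1u_2u_3+u_3^2).
\]
By \eqref{eq:uv}, the expression in parentheses is
\begin{multline*}
(a^3-2ab+b^2)+(3a^2-2b-4ab)\zeta+(a+6a^2-6b)\zeta^2\\
+(8a-8b-1)\zeta^3+(12a-1)\zeta^4+4\zeta^5+8\zeta^6.
\end{multline*}
We push forward using \eqref{eq:push}.
\end{proof}

\subsection{The third test family: a plane and a Cayley cubic}
The last family is the closure of the block diagonal webs, with blocks of sizes $1$ and $3$. We obtain it by dropping the base point condition from the previous family. Let $I_3\subset W\times P$ consist of the pairs $(M,p)$ such that the forms $M_j(p,-)$ span a space of dimension at most one. It is irreducible of codimension $9$. Set $\tau_3=\pi_*[I_3]\in A^6_G(W)$.

\begin{proposition}\label{prop:test3}
We have $\ev{\tau_3}=124440$, and
\[
\tau_3=111-320a+142a^2-8a^3+302b-92ab+20b^2-292c+32ac.
\]
\end{proposition}

\begin{proof}
As before, Porteous' formula for $\O^4\to U(1)$ gives
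\[
[I_3]=v_3^3-2v_2v_3v_4+v_1v_4^2.
\]
By \eqref{eq:uv}, the coefficients of $\zeta^3,\dots,\zeta^9$ in this expression are
\begin{gather*}
8a^3-4ab+4b^2,\qquad 28a^2-13b-16ab,\qquad 18a+48a^2-40b,\\
80a-48b-5,\qquad 4+96a,\qquad 48,\qquad 64.
\end{gather*}
Pushing forward gives the class.

For a general $(M,p)\in I_3$, the forms $M_j(p,-)$ cut out a plane that does not contain $p$. So $M=\operatorname{diag}(\ell,M')$ in a suitable basis, where $\ell$ is a general linear form and $M'$ is a general symmetric $3\times3$ matrix of linear forms. There is no point $q\in\P^2$ at which the $M'_j(q,-)$ span a space of dimension at most one, since this is six conditions on $M'$ for each $q$. Hence $M$ determines $p$, and $\tau_3$ is the class of $Y=\pi(I_3)$.

The surface $\det M'=0$ is a general $4$-nodal cubic. By Lemmas~\ref{lem:nodes} and~\ref{lem:unique}, it determines $M'$ up to congruence. Thus $m=1$. The stabilizer of $M$ preserves the two blocks, and acts on each by a sign by Lemma~\ref{lem:scalars}. Thus $s=2$.

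The variety of $4$-nodal cubic surfaces has dimension $15$ and degree $305$ \cite{Vai}. Its product with the space of planes maps birationally onto $\phi(Y)$, by a morphism that pulls $\O(1)$ back to $\O(1,1)$. So $\deg\phi(Y)=\binom{18}3\cdot305=248880$, and $\ev{\tau_3}$ is half of this number.
\end{proof}

\section{The degrees}\label{sec:degrees}

\subsection{Proof of Theorem~\ref{thm:formula}}
In view of Proposition~\ref{prop:count}, only the table remains to be proved. Put $A=\ev a$, $B=\ev b$, and $C=\ev{a^2}$. The relations $R_1,R_2,R_6,R_3$ give
\begin{align*}
\ev1&=\frac{46A-66B}{15},&\ev{ab}&=\frac{-182A+3B+554C}{800},\\
\ev c&=\frac{-14A+31B+18C}{160},&\ev{b^2}&=\frac{-448A-633B+1356C}{2850}.
\end{align*}
We use $R_4$ and $R_5$ to eliminate $\ev{a^2b}$ and $\ev{bc}$. Then $R_7$ and $R_8$ give
\[
\ev{ac}=\frac{-3122A+413B+7134C}{45600},\qquad
\ev{a^3}=\frac{-68474A+17621B+321078C}{319200}.
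\]
After these substitutions, the three test families yield
\begin{align*}
-279454A+86271B+776058C&=23940\cdot82080&&\text{by Proposition~\ref{prop:test1}},\\
518A-43965B+21282C&=0&&\text{by Proposition~\ref{prop:test2}},\\
504826A-1978353B+414282C&=7980\cdot124440&&\text{by Proposition~\ref{prop:test3}}.
\end{align*}
The determinant of this system is non-zero, as one sees modulo $11$. Its solution is
\[
A=7752,\qquad B=2532,\qquad C=5042,
\]
and the other eight values follow. \qed

\subsection{Webs with base points}\label{sec:basepoints}
Call a web \emph{regular} if the $M_j$ are linearly independent and the base scheme is finite. For $0\le k\le6$, let $Y_k\subset W$ be the closure of the set of regular webs with at least $k$ distinct base points. The quadrics through six general points show that this set is not empty.

\begin{lemma}\label{lem:Yk}
The base scheme of a regular web imposes independent conditions on quadrics. The variety $Y_k$ is irreducible of codimension $k$.
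\end{lemma}

\begin{proof}
Three general members of the web meet in a complete intersection $\Gamma'$ of length $8$. It lies on only three independent quadrics, so the base scheme is a proper subscheme of $\Gamma'$. By the Cayley--Bacharach theorem \cite[Theorem~CB7]{EGH}, every proper subscheme of $\Gamma'$ imposes independent conditions on quadrics.

It follows that regular webs with $k$ marked base points form an open subset of a vector bundle of rank $4(10-k)$ over an open subset of the $k$-fold product of $P$. This space is irreducible of dimension $40-k$, and its map to $W$ has finite fibers.
\end{proof}

We compute $[Y_k]$ with the multiple-point formula. For maps of corank one, which are all we need, it goes back to Kleiman \cite{Kle}. The form below combines Kazarian's multisingularity formula \cite{Kaz} (see \cite{Ohm} for an algebraic treatment), the residual polynomials of Marangell and Rim\'anyi \cite[Theorem~5.1]{MR}, and the Thom polynomials listed in \cite{Rim}.

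\begin{theorem}[Multiple-point formula]\label{thm:multiple}
Let $\beta\colon Z\to Z'$ be a proper, locally stable map of smooth varieties with $\dim Z'=\dim Z+1$, and let $c_i=c_i(\beta^*T_{Z'}-T_Z)$. Let $y_k$ be the class of the closure of the set of points with $k$ distinct preimages, with $y_0=1$. Then
\[
k\,y_k=\sum_{i=1}^k(-1)^{i-1}\beta_*(P_i)\,y_{k-i}\qquad\text{for }1\le k\le6,
\]
where
\begin{align*}
P_1&=1,\qquad P_2=c_1,\qquad P_3=c_1^2+c_2,\qquad P_4=c_1^3+3c_1c_2+2c_3,\\
P_5&=c_1^4+6c_1^2c_2+2c_2^2+9c_1c_3+6c_4,\\
P_6&=c_1^5+10c_1^3c_2+10c_1c_2^2+25c_1^2c_3+12c_2c_3+38c_1c_4+24c_5.
\end{align*}
\end{theorem}

\begin{proposition}\label{prop:classes}
We have $[Y_0]=1$, $[Y_1]=16$, and
\begin{align*}
[Y_2]&=8\,(11+4a),\\
[Y_3]&=16\,(13+16a+6b),\\
[Y_4]&=4\,(53+156a+32a^2+134b+80c),\\
[Y_5]&=16\,(5+32a+26a^2+52b+20ab+72c),\\
[Y_6]&=8\,(1+12a+34a^2+8a^3+44b+76ab+8b^2+128c+32ac).
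\end{align*}
\end{proposition}

\begin{proof}
Let $W^\circ\subset W$ be the open set of regular webs whose base scheme is curvilinear. We claim that its complement has codimension at least $7$. The dependent webs have codimension $7$. An irreducible non-planar curve lies on at most three independent quadrics, so an independent web with infinite base locus contains a line or a smooth conic in its base locus. These two conditions have codimension at least $12-4$ and $20-8$. Finally, a web whose base scheme has a tangent space of dimension at least $2$ lies in the variety $\pi(I_2)$ of \S\ref{sec:test2}. This proves the claim, and so we may compute $[Y_k]$ on $W^\circ$.

Let $Z\subset W^\circ\times P$ be the universal base scheme. It is smooth, and it is the zero locus of a regular section of $\O(2)^4$. The projection $\beta\colon Z\to W^\circ$ is proper, and $\dim W^\circ=\dim Z+1$. If $\Gamma$ is a fiber of $\beta$, then $W\to H^0(\O_\Gamma(2))^4$ is surjective by Lemma~\ref{lem:Yk}. So $W$ induces a versal deformation of the four equations of $\Gamma$, simultaneously at all of its points. By Mather's criterion, $\beta$ is locally stable. We may thus apply Theorem~\ref{thm:multiple} to the maps induced by $\beta$ on the finite-dimensional approximations of the Borel construction. This gives $y_k=[Y_k]$.

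The total Chern class of $\beta$ is $(1+2\zeta)^4/\prod_i(1+\zeta-x_i)$. Expanding it, we find
\begin{gather*}
c_1=1+4\zeta,\qquad c_2=h_2+3\zeta+2\zeta^2,\qquad c_3=h_3+2h_2\zeta-\zeta^2-4\zeta^3,\\
c_4=h_4+h_3\zeta-3h_2\zeta^2-3\zeta^3+3\zeta^4,\qquad c_5=h_5-4h_3\zeta^2+6\zeta^4.
\end{gather*}
By \eqref{eq:push}, we have $\beta_*(\zeta^j)=16h_{j+1}$. Writing $\beta_*(P_i)=16\,\Phi_i$, we obtain
\begin{align*}
\Phi_1&=1,\qquad \Phi_2=5-4a,\qquad \Phi_3=31-48a+18b,\\
\Phi_4&=211-476a+96a^2+250b-80c,\\
\Phi_5&=1501-4400a+2050a^2+2620b-860ab-1240c,\\
\Phi_6&=10913-39108a+29466a^2-2584a^3+24660b-19524ab\\
&\qquad+1704b^2-13632c+3744ac.
\end{align*}
The recursion of Theorem~\ref{thm:multiple} now gives the stated classes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Proposition~\ref{prop:mult} shows that $\cS_{10+k}=\phi(Y_k)$, that $s=1$ for $Y_k$, and that $m$ has the value in the table below. So $\cS_{10+k}$ is irreducible of dimension $24-k$. We evaluate the classes of Proposition~\ref{prop:classes} using Theorem~\ref{thm:formula}.
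\begin{center}
\begin{tabular}{crrr}
\toprule
$k$&$\ev{[Y_k]}$&$m$&$\deg\cS_{10+k}=2^{6-k}\ev{[Y_k]}/m$\\
\midrule
$0$&$12632$&$1$&$808448$\\
$1$&$202112$&$1$&$6467584$\\
$2$&$1359680$&$1$&$21754880$\\
$3$&$4855040$&$1$&$38840320$\\
$4$&$9639200$&$2$&$19278400$\\
$5$&$10176864$&$6$&$3392288$\\
$6$&$4891536$&$16$&$305721$\\
\bottomrule
\end{tabular}
\end{center}
Since $Y_0=W$, the variety $\cS_{10}$ consists of all symmetroids. For $\delta=14,15,16$, the $\delta$-nodal quartics form an irreducible variety of dimension $34-\delta$ \cite[Introduction and Part~1]{Cat22}, so its closure is $\cS_\delta$. \qed

\begin{remark}
The computation contains some checks. The linear system of Theorem~\ref{thm:formula} has a large determinant, and yet its solution has no denominator other than $2$. The recursion for $[Y_k]$ divides by $k$, and the last table divides by $m$, and all the results are integral.
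\end{remark}

\section{Counting determinantal representations}\label{sec:reps}

It remains to count the webs with a given determinant. We use the relation between symmetric matrices and even sets of nodes, which was developed by Catanese \cite{Cat81}. We first count on a Kummer surface, and then smooth some of its nodes.

\subsection{Using the cokernel}
Let $M$ be a symmetric $d\times d$ matrix of linear forms on $\P^3$, with $d=3$ or $4$. Assume that $S=\{\det M=0\}$ is an integral surface. The cokernel $F$ of $M\colon\O(-1)^d\to\O^d$ is a Cohen--Macaulay sheaf of rank one on $S$, and $H^0(F)=\C^d$.

\begin{lemma}\label{lem:scalars}
If $g$ and $g'$ are constant matrices with $gM=Mg'$, then $g$ is a scalar. In particular, $gMg^T=M$ implies $g=\pm1$.
\end{lemma}

\begin{proof}
The matrix $g$ induces an endomorphism of $F$ that acts on $H^0(F)$ by $g$. A torsion-free sheaf of rank one on an integral projective variety has only scalar endomorphisms.
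\end{proof}

From now on, assume that $S$ is nodal. Let $\Omega(M)\subset S$ be the set of points at which $M$ has corank at least $2$.

\begin{lemma}\label{lem:nodes}
The set $\Omega(M)$ consists of $4$ nodes if $d=3$, and of $10$ nodes if $d=4$. If $d=4$, then $M$ is a regular web, and its base points are in bijection with the nodes outside $\Omega(M)$.
\end{lemma}

\begin{proof}
The $M_j$ are independent, since $S$ is not a cone. The multiplicity of $S$ at a point is at least the corank of $M$ there. So a point $z\in\Omega(M)$ is a node, and $L=\ker M(z)$ has dimension $2$. The quadratic part of the equation of $S$ at $z$ is a multiple of the determinant of $M|_L$. It has rank $3$, so the $M_j|_L$ span $\Sym^2L^\vee$. This says that $\P^3$ meets the variety of symmetric matrices of corank at least $2$ transversely at $z$. That variety has codimension $3$ and degree $\binom{d+1}3$, which gives the first assertion. It also says that $\P L$ contains no base point.

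Let $d=4$. At a point $z$ where $M(z)$ has a one-dimensional kernel spanned by $w$, the differential of $\det M$ is proportional to $(w^TM_jw)_j$. So $z$ is singular if and only if $w$ is a base point. Conversely, let $w$ be a base point. The four linear forms $M_j(w,-)$ vanish at $w$, so they are dependent. Hence the points $z$ with $M(z)w=0$ form a non-empty linear space. This space lies in the singular locus of $S$, so it is a single node. That node is not in $\Omega(M)$, by the previous paragraph.
\end{proof}

Let $\widetilde S\to S$ be the minimal resolution, $H$ the hyperplane class, and $E_\nu$ the exceptional curve over a node $\nu$. A set $\Omega$ of nodes is \emph{even} if $\sum_{\nu\in\Omega}E_\nu$ is divisible by $2$ in $\Pic\widetilde S$. It is \emph{weakly even} if $H+\sum_{\nu\in\Omega}E_\nu$ is divisible by $2$.

\begin{lemma}\label{lem:unique}
The surface $S$ and the set $\Omega(M)$ determine $M$ up to congruence. If $d=4$, then $\Omega(M)$ is weakly even.
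\end{lemma}

\begin{proof}
The sheaf $F$ is reflexive. Dualizing its resolution and using the symmetry of $M$ gives $F\cong\mathcal Hom(F,\O_S(d-1))$. Thus $2[F]=(d-1)H$ in the class group of $S$. The analytic local class group of a node is $\Z/2$, and $[F]$ is non-zero in it exactly at the nodes of $\Omega(M)$.

Let $d=4$, and take an effective divisor in the class $[F]$. Its pull-back to $\widetilde S$, as a $\Q$-divisor, has a non-integral coefficient exactly along the $E_\nu$ with $\nu\in\Omega(M)$. Twice this pull-back is linearly equivalent to $3H$. So $\Omega(M)$ is weakly even.

Suppose that $M'$ defines the same surface, with cokernel $F'$, and that $\Omega(M')=\Omega(M)$. Then $[F]-[F']$ is Cartier and is killed by $2$. The group $\Pic S$ embeds in $\Pic\widetilde S$, which is torsion-free because $\widetilde S$ is rational or K3. So $F\cong F'$. By the uniqueness of minimal resolutions, $M'=g_1Mg_2$ for invertible constant matrices $g_1,g_2$. After a congruence, we may assume that $M'=Mg$. Symmetry gives $g^TM=Mg$, so $g$ is a scalar by Lemma~\ref{lem:scalars}. Hence $M'$ is congruent to $M$.
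\end{proof}

\subsection{Using the Kummer configuration}
Let $S_0$ be the symmetroid of the web of quadrics through six general points. It is a Kummer surface; see \cite[Chapter~IX]{Jes} and \cite{ORSV}. We use the following classical facts.
\begin{enumerate}[(K1)]
\item There are $16$ planes, the \emph{tropes}, that touch $S_0$ along a conic. Each contains $6$ nodes, which form a weakly even set. Each node lies on $6$ tropes, each pair of nodes lies on $2$ tropes, and two tropes share exactly $2$ nodes. A group $(\Z/2)^4$ of projective automorphisms of $S_0$ permutes the tropes transitively \cite[\S10.3]{Dol}.
\item There are exactly $32$ even sets of nodes, including the empty set and the set of all nodes \cite{Nik}.
\item The nodes can be smoothed independently \cite[Part~1]{Cat22}. That is, in a small neighborhood $Q\subset\P^{34}$ of $S_0$, the surfaces on which a node $\nu$ persists form a smooth hypersurface $Q_\nu$, and these $16$ hypersurfaces cross normally.
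\end{enumerate}
Every surface in $Q$ is nodal, and we identify its nodes with the nearby nodes of $S_0$.

\begin{lemma}\label{lem:local}
Let $Q$ be small enough, and let $S\in Q$ be obtained by smoothing exactly the nodes in a set $J$. Then the number of $G$-orbits of webs with symmetroid $S$ is the number of tropes of $S_0$ that contain $J$.
\end{lemma}

\begin{proof}
The weakly even sets on $S_0$ form a coset of the group of even sets. By (K1) and (K2), they are therefore the $16$ sets of nodes on a trope and their $16$ complements. So if $M$ represents $S_0$, then $\Omega(M)$ is the complement of a trope. One such complement occurs, and then all of them occur by the transitivity in (K1). By Lemma~\ref{lem:unique}, the fiber of $X\to\P^{34}$ over $S_0$ consists of one point for each complement $\Omega$.

The map $X\to\P^{34}$ is finite. So the preimage of $Q$ is a disjoint union of neighborhoods $X_\Omega$ of these $16$ points, each finite over $Q$. The ten points of corank $2$ are transverse intersections, so they persist, and $\Omega(M)=\Omega$ for all $M$ in $X_\Omega$. Hence $X_\Omega$ maps into $Q_\Omega=\bigcap_{\nu\in\Omega}Q_\nu$. By (K3), we may assume that $Q_\Omega$ is a connected manifold of dimension $24$. The finite map $X_\Omega\to Q_\Omega$ is surjective because $\dim X=24$, and it is injective by Lemma~\ref{lem:unique}. Finally, $S$ lies in $Q_\Omega$ if and only if $J$ is disjoint from $\Omega$.
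\end{proof}

\begin{proposition}\label{prop:mult}
For $0\le k\le6$, we have $\phi(Y_k)=\cS_{10+k}$. A general point of $Y_k$ has trivial stabilizer in $G$. The number of orbits in $Y_k$ over a general point of $\cS_{10+k}$ is $1$ for $k\le3$, and it is $2$, $6$, $16$ for $k=4$, $5$, $6$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nodes}, every web with a $(10+k)$-nodal symmetroid lies in $Y_k$. So $\cS_{10+k}\subset\phi(Y_k)$.

Choose a set $J$ of $6-k$ nodes on one trope of $S_0$. By (K3), the surfaces in $Q$ on which exactly the nodes of $J$ are smoothed form a manifold $Q'$ of dimension $24-k$. They are $(10+k)$-nodal, and they are symmetroids by Lemma~\ref{lem:local}. Thus $Q'\subset\cS_{10+k}$. In particular $Y_k$ contains stable webs, so Lemma~\ref{lem:Yk} shows that $\phi(Y_k)$ is irreducible of dimension $24-k$. Hence $Q'$ is Zariski dense in $\phi(Y_k)$, and $\cS_{10+k}=\phi(Y_k)$.

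The stabilizer is trivial by Lemma~\ref{lem:scalars}. Since $Q'$ is Zariski dense, we may count the orbits over a point of $Q'$. They all lie in $Y_k$, and by Lemma~\ref{lem:local} they correspond to the tropes that contain $J$. By (K1), the number of these tropes is $16$, $6$, or $2$ when $J$ has $0$, $1$, or $2$ elements, and it is $1$ when $J$ has at least $3$.
\end{proof}

\end{document}
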